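\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Mbar}{\overline M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of Conjecture $\cO$ for projective complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ke's theorem that Conjecture $\cO$ holds for every smooth Fano complete intersection in a projective space. The action on primitive cohomology is read off from the fact that two distinct points span a unique line.
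\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Fano manifold $F$, write $H(F)$ for its even cohomology with complex coefficients and $\la\cdot,\cdot\ra^F$ for the Poincar\'e pairing. Setting all Novikov variables equal to one in the small quantum product gives a commutative, associative product $\star_0$ on $H(F)$ with unit $1$:
\[
\la\phi_1\star_0\phi_2,\phi_3\ra^F=\sum_{\beta}\la\phi_1,\phi_2,\phi_3\ra^F_{0,\beta}.
\]
The summands are genus-zero Gromov--Witten invariants, and $\beta$ runs over the effective curve classes. In \cite{GGI}, Galkin, Golyshev and Iritani made the following prediction about the largest eigenvalues of the operator $(c_1(F)\star_0)$ on $H(F)$.

\begin{conjecture}[Conjecture $\cO$]
Denote by $T(F)$ the spectral radius of $(c_1(F)\star_0)$ and by $\rho$ the Fano index of $F$. Then:
\begin{enumerate}
\item $T(F)$ is a simple root of the characteristic polynomial of $(c_1(F)\star_0)$;
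\item every eigenvalue of modulus $T(F)$ has the form $\zeta\,T(F)$ with $\zeta^\rho=1$.
\end{enumerate}
\end{conjecture}

The conjecture is true for homogeneous spaces \cite{CL} and del Pezzo surfaces \cite{HKLY}, although it fails for some toric Fano manifolds \cite{GHIKLS}. The purpose of this note is to give a simpler proof of the following result of Ke \cite{Ke}.

\begin{proposition}\label{main}
Conjecture $\cO$ holds for every smooth Fano complete intersection in a projective space.
\end{proposition}

For $\bP^N$, quantum multiplication by the hyperplane class has characteristic polynomial $t^{N+1}-1$, and the assertion is clear. This includes the only Fano curve. From now on, $X\subset\bP^{N+r}$ is therefore a smooth Fano complete intersection of dimension $N\geq2$, defined by $r\geq1$ equations $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r\geq2$. Let $h$ be its hyperplane class. By adjunction and the Lefschetz hyperplane theorem, $c_1(X)=\rho h$, where $\rho=N+r+1-\sum d_i$ is the Fano index. We put
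\[
D:=d_1!\cdots d_r!,\qquad M:=d_1^{d_1}\cdots d_r^{d_r}.
\]

As in \cite{Ke}, the starting point is Givental's relation for $h$. It gives the eigenvalues of $(h\star_0)$, but it does not say to which of them the primitive cohomology belongs. There are two cases: (i) $\rho>1$; (ii) $\rho=1$. The case (i) is settled by a known degree count \cite{GI,Ke}. The difficulty lies in the case (ii), where one has to show that the primitive cohomology belongs to the eigenvalue $-D$.

Ke obtains this value from monodromy invariance, the genus-one topological recursion relation, Zinger's comparison of standard and reduced genus-one invariants, the divisor relations of Lee and Pandharipande, and a generating function computation. X.~Hu \cite{H} obtains it from the WDVV equations and the Zariski density of the monodromy group in the orthogonal or symplectic group; see also \cite[Section 2]{Fay}. For hypersurfaces, the value goes back to Collino and Jinzenji \cite{CJ}, and Sheridan \cite{Sh} showed by means of the Fukaya category that the other eigenvalue is simple.

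Our argument is as follows. Away from the diagonal $\Delta\subset X\times X$, a two-pointed line in $X$ is just a pair $(x,y)$ such that the coefficients of all the binary forms $f_i(ax+by)$ vanish. These coefficients are bihomogeneous, so there the virtual class is a polynomial in the two hyperplane classes. When $\rho=1$, this class has the same dimension as $\Delta$. On the whole of $X\times X$ it is thus the same polynomial plus a multiple of $[\Delta]$, and the fundamental class axiom shows that the multiple is $-D$. Primitive classes see only the diagonal term.

Computing a cycle of lines away from a diagonal, and then applying the localization sequence, is an idea of Voisin \cite{V}, developed by Fu \cite{Fu}; they used it for the small diagonal in the triple product of a Calabi--Yau complete intersection. The number $D$ also occurs in Roitman's decomposition of the diagonal; see \cite[Section 4]{ChL}. The closest earlier argument in quantum cohomology is due to Fay \cite[Proposition 3.1]{Fay}. It is written for fourfolds, but the method is not tied to that dimension. Fay proves an identity of the same shape as \eqref{key} below and pairs it with vanishing classes, as we do. That proof realizes $X$ as a hyperplane section of a Fano manifold $Y$ of index two. It requires the schemes of lines of both $X$ and $Y$ to be smooth of the expected dimension, computes two intersection multiplicities in $\Mbar_{0,2}(Y,1)$, and expresses the eigenvalue by a count of lines in $Y$. None of these steps is needed here: we work on the given $X$, and use no information on the dimension or the singularities of its scheme of lines. Nor do we use monodromy or invariants of positive genus.

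Section 2 reduces Proposition \ref{main} to invariants of degree one, which disposes of the case (i). Section 3 computes these invariants in the case (ii).

\section{Proof of the case (i)}

We write $\la\cdots\ra^X_{0,d}$ for the sum of the invariants over all classes $\beta$ with $h\cdot\beta=d$, and $\Mbar_{0,n}(X,d)$ for the union of the corresponding moduli spaces. Degrees of cohomology classes are real degrees.

\begin{theorem}[Givental {\cite[Corollaries 9.3 and 10.9]{Gi}}]\label{givental}
In the algebra $(H(X),\star_0)$ we have $R(h)=0$, where
\[
R(t):=\begin{cases}
t^{N+1-\rho}(t^\rho-M)&\text{if }\rho>1,\\
(t+D)^N(t+D-M)&\text{if }\rho=1.
\end{cases}
\]
\end{theorem}

For surfaces, Givental's relation holds once the Novikov variables of curve classes of equal degree are identified. This is automatic for $\star_0$.

Let $H_{prim}(X)\subset H(X)$ be the orthogonal complement of the cup powers $1,h,\dots,h^N$, and let $N'$ be its dimension. The Lefschetz hyperplane theorem and Poincar\'e duality give
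\begin{equation}\label{lefschetz}
H(X)=\bigoplus_{k=0}^N\bC h^k\oplus H_{prim}(X),\qquad
H_{prim}(X)\subset H^N(X),\qquad h\cup H_{prim}(X)=0.
\end{equation}
For $\phi\in H(X)$ of degree $j$, the divisor and dimension axioms give
\begin{equation}\label{expansion}
h\star_0\phi=h\cup\phi+\sum_{d\geq1}L_d(\phi),\qquad L_d(\phi)\in H^{j+2-2\rho d}(X),
\end{equation}
where $L_d$ is defined by $\la L_d(\phi),\phi'\ra^X=d\,\la\phi,\phi'\ra^X_{0,d}$.

Let $A$ be the span of the quantum powers $h^{\star_0k}$, $0\leq k\leq N$.

\begin{lemma}\label{reduction}
The subspace $A$ is invariant under $(h\star_0)$, and the characteristic polynomial of $(h\star_0)$ on $A$ is $R(t)$. Moreover $H(X)=A\oplus H_{prim}(X)$, and for $\gamma\in H_{prim}(X)$ we have, modulo $A$,
\[
h\star_0\gamma\equiv\begin{cases}0&\text{if }\rho>1,\\ L_1(\gamma)&\text{if }\rho=1.\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{expansion}, $h^{\star_0k}$ is $h^k$ plus terms of lower degree. Comparing with \eqref{lefschetz}, we see that $1,h,\dots,h^{\star_0N}$ form a basis of a complement of $H_{prim}(X)$, and that $A$ contains every class of degree less than $N$. By Theorem \ref{givental}, $(h\star_0)$ acts on this basis by the companion matrix of $R$. Finally, $h\cup\gamma=0$, and $L_d(\gamma)$ has degree less than $N$ whenever $\rho d\geq2$.
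\end{proof}

Suppose that $\rho>1$. Then $(h\star_0)$ is zero on $H(X)/A$, so its characteristic polynomial on $H(X)$ is
\[
t^{N'}R(t)=t^{N'+N+1-\rho}(t^\rho-M).
\]
The nonzero eigenvalues of $(c_1(X)\star_0)=\rho\,(h\star_0)$ are therefore the numbers $\zeta\rho M^{1/\rho}$ with $\zeta^\rho=1$, and each of them is simple. This proves Proposition \ref{main} in the case (i).

\section{Proof of the case (ii)}

Now let $\rho=1$, that is, $\sum(d_i-1)=N$. Write $\bP=\bP^{N+r}$.

We recall two standard facts. First, a section $s$ of a vector bundle $E$ on a smooth variety has a localized top Chern class $\bZ(s)$ in the Chow group of its zero scheme $Z(s)$. This class pushes forward to $c_{top}(E)$, and its formation commutes with restriction to open subsets. If $s=(s',s'')$ is a section of $E'\oplus E''$ and $s'$ is transverse to the zero section, then $\bZ(s)=\bZ(s''|_{Z(s')})$. See \cite[Proposition 14.1 and Theorem 6.5]{Ful}.

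Second, let $E$ be the vector bundle on the smooth variety $\Mbar_{0,2}(\bP,1)$ whose fibre at a stable map $u\colon C\to\bP$ is $\bigoplus_iH^0(C,u^*\cO(d_i))$, and let $s$ be its section $(u^*f_1,\dots,u^*f_r)$. Then
\begin{equation}\label{virtual}
\Mbar_{0,2}(X,1)=Z(s),\qquad[\Mbar_{0,2}(X,1)]^{vir}=\bZ(s).
\end{equation}
This is the usual description of the genus-zero virtual class of a complete intersection; see \cite{KKP}, and also \cite[Section 2.1]{P}.

Let $ev=(ev_1,ev_2)$ be the evaluation map, and let $h_1,h_2$ be the pullbacks of $h$ from the two factors of $X\times X$.

\begin{lemma}\label{lines}
In the Chow group $CH_N(X\times X)$,
\begin{equation}\label{key}
ev_*[\Mbar_{0,2}(X,1)]^{vir}=P-D\,[\Delta],\qquad\text{where }
P:=\prod_{i=1}^r\prod_{k=1}^{d_i-1}\big((d_i-k)h_1+kh_2\big).
\end{equation}
\end{lemma}

\begin{proof}
A two-pointed stable map of degree one whose marked points go to $x\neq y$ is the line spanned by $x$ and $y$. So $ev$ identifies the open subset $\{ev_1\neq ev_2\}$ of $\Mbar_{0,2}(\bP,1)$ with the complement of the diagonal in $\bP\times\bP$. On this subset,
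\[
E=\bigoplus_{i=1}^r\operatorname{Sym}^{d_i}\big(\cO(1,0)\oplus\cO(0,1)\big)
=\bigoplus_{i=1}^r\bigoplus_{k=0}^{d_i}\cO(d_i-k,k),
\]
and the $(i,k)$-component of $s$ is the coefficient of $a^{d_i-k}b^k$ in $f_i(ax+by)$. The components with $k=0$ and $k=d_i$ are $f_i(x)$ and $f_i(y)$. Since $X$ is smooth, they cut out $U:=(X\times X)\setminus\Delta$ transversally. The sum of the other $N$ line bundles has top Chern class $P$ on $U$. By \eqref{virtual}, the classes $ev_*[\Mbar_{0,2}(X,1)]^{vir}$ and $P$ therefore agree on $U$.

As $\Delta$ is irreducible of dimension $N$, the exact sequence \cite[Proposition 1.8]{Ful}
\[
\bZ\cdot[\Delta]=CH_N(\Delta)\longrightarrow CH_N(X\times X)\longrightarrow CH_N(U)
\]
shows that $ev_*[\Mbar_{0,2}(X,1)]^{vir}=P-m[\Delta]$ for some integer $m$. Pair this equality with $1\times[pt]$. The left side gives $\la1,[pt]\ra^X_{0,1}$, which is zero by the fundamental class axiom. Only the term $h_1^N$ of $P$ contributes on the right, so
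\[
m=\prod_{i=1}^r(d_i-1)!\int_Xh^N=D.\qedhere
\]
\end{proof}

Let $\gamma\in H_{prim}(X)$ and $\phi\in H(X)$. Since $\gamma$ is orthogonal to all powers of $h$, the class $\gamma\times\phi$ pairs to zero with $P$. Hence \eqref{key} gives
\[
\la\gamma,\phi\ra^X_{0,1}=-D\,\la\gamma,\phi\ra^X,\qquad\text{that is,}\qquad L_1(\gamma)=-D\gamma.
\]
By Lemma \ref{reduction}, the characteristic polynomial of $(c_1(X)\star_0)=(h\star_0)$ on $H(X)$ is
\[
(t+D)^{N'}R(t)=(t+D)^{N+N'}\big(t-(M-D)\big).
\]
It remains to compare the two roots. We have $d^d/d!\geq d$ for every $d\geq1$, and $d_1\cdots d_r\geq3$ because $\sum(d_i-1)=N\geq2$. Thus $M\geq3D$, and $M-D>D$. So $T(X)=M-D$ is a simple root, and no other eigenvalue has the same modulus. The proof of Proposition \ref{main} is complete.\qed

\begin{remark}
As a check, take a cubic surface. Then \eqref{key} reads
\[
\sum_{\ell\subset X}[\ell\times\ell]=(2h_1+h_2)(h_1+2h_2)-6[\Delta],
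\]
the sum being over the lines of $X$. Pairing with $h_1h_2$ shows that there are $5\cdot9-6\cdot3=27$ of them.
\end{remark}

\end{document}
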